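\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetKwInput{KwInput}{Input}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ed}{\mathsf{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf Convergence analysis of Gibbs samplers for the Bayesian graphical lasso and wide matrix factorization models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider systematic-scan Gibbs samplers whose targets depend on a $p\times k$ matrix through its Gram matrix.
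Examples are Wang's block Gibbs sampler for the Bayesian graphical lasso and the standard samplers for Gaussian and logistic matrix factorization.
Using an isoperimetric inequality in the Bures--Wasserstein metric, we bound the convergence rate, and the mixing time from every starting point, whenever $k\geq p+2$.
For the graphical lasso this condition holds automatically, and the mixing time from a diagonal start is $O[(1+p/n)\{p^2\kappa+p^5(n+p)\}]$ up to a logarithmic factor.
Here $n$ is the sample size, $p$ is the number of variables, and $\kappa$ is the condition number of the regularized scatter matrix.
For matrix factorization the mixing time is polynomial for every data set when $k\geq p+2$, and it can be exponential when $k\leq(1-\gamma)p$ for a fixed $\gamma>0$.
\end{abstract}

\section{Introduction}

The Bayesian graphical lasso \cite{wang2012} is a standard model for a $p\times p$ precision matrix $\Omega=(\omega_{ij})$.
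Given an $n\times p$ data matrix $X$ and a penalty $\lambda>0$, its posterior density on the positive definite cone is proportional to
\begin{equation}\label{eq:glasso}
\det(\Omega)^{n/2}\exp\Big[-\frac12\tr\{(X^\top X+\lambda I)\Omega\}-\lambda\sum_{i<j}|\omega_{ij}|\Big].
\end{equation}
It is usually explored with the block Gibbs sampler of Wang \cite{wang2012}, which draws latent scales and then updates the columns of $\Omega$ in turn.
The same scheme underlies the samplers for several later priors \cite{wang2015,li2019}.
To our knowledge, no convergence rate has been established for it, and even its geometric ergodicity has been open.
We show that it mixes in polynomial time, with no assumption on the data.
The proof treats it as one of a class of samplers that update the rows of a matrix factor, so it also applies to Bayesian matrix factorization.

Much more is known about the lasso in regression.
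There, geometric ergodicity was proved by Khare and Hobert \cite{khare2013}, and polynomial mixing by Lee and Zhang \cite{lee2024} and by Cui and Qin \cite{cui2025}.
These mixing bounds are for two-block algorithms with unconstrained coefficients.
For Gibbs samplers with many blocks, \cite{ascolani2024} treats random scans under strong log-concavity and a smoothness condition, \cite{goyal2025} treats random and systematic scans under regularity of the conditional distributions, and \cite{kook2026} treats single-coordinate updates in a convex body.
Wang's sampler combines overlapping blocks, heavy-tailed latent variables and a potential that is singular at the boundary of the cone, and these results do not cover it.
Since \eqref{eq:glasso} is log-concave, general-purpose algorithms \cite{lovasz2007} can sample it in polynomial time; our question concerns the algorithm in use.
Different samplers, for spike-and-slab graphical models, are analyzed in \cite{sulem2025}.

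In matrix factorization, the Gibbs sampler of Salakhutdinov and Mnih \cite{salakhutdinov2008} targets a posterior that is not log-concave, and we know of no polynomial mixing bound for it that holds for all data.
The nearest results concern Langevin dynamics: \cite{moitra2020} studies low-rank models with small noise and structured measurements, and \cite{li2023} studies factorized semidefinite programs at low temperature.
In optimization, it is a classical idea that a wide factorization inherits good behavior from the underlying convex problem \cite{burer2005}.
Our results are a counterpart for Gibbs sampling.

The strategy comes from Cui and Qin \cite{cui2025}, who built on \cite{lee2024}.
They couple the latent variables drawn at two nearby states, using an estimate for inverse Gaussian laws that remains valid at the kink of the penalty.
They combine this close coupling with an isoperimetric inequality for the non-smooth log-concave posterior.
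We follow this plan and use their inverse Gaussian estimate.
We also use the localization method \cite{lovasz1993,klartag2017}, spectral profiles \cite{goel2006}, and sequential coupling along a sweep, which appears in \cite{goyal2025}.

The new difficulty is that the two halves of the plan hold in different coordinates.
If $\Omega=ZZ^\top$, then Wang's column updates become Gaussian updates of the rows of $Z$, and the singularity at the boundary disappears.
Close coupling is therefore natural in $Z$, whereas log-concavity holds only in $\Omega$.
We connect the two by proving a Gaussian-type isoperimetric inequality for log-concave laws of $\Omega$, with distances measured between factors.
It takes the place of the Euclidean comparison with a product measure in \cite{cui2025}.

For the graphical lasso, the resulting mixing time is $O[(1+p/n)\{p^2\kappa+p^5(n+p)\}]$ up to a logarithmic factor, where $\kappa\leq1+\|X^\top X\|/\lambda$.
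For factorization models with $p$ latent vectors in $\R^k$, we obtain polynomial mixing when $k\geq p+2$, and we show that this threshold is asymptotically sharp.
All hyperparameters are held fixed, and we do not claim that the exponents are optimal.

Section~\ref{sec:gibbs} introduces the models and the sampler.
Section~\ref{sec:bounds} gives a generic bound and its consequences, and Section~\ref{sec:proof} proves that bound.

\section{Gibbs Sampler for Gram Matrix Models}\label{sec:gibbs}

\subsection{Gram matrix models}

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $|\cdot|$ for the Euclidean norm of a vector.
Let $p\geq2$.
For $Z\in\R^{p\times k}$ with rows $z_1,\dots,z_p\in\R^k$, let $\Omega=ZZ^\top$, so that $\omega_{ij}=z_i^\top z_j$.

Fix a positive definite matrix $S=(s_{ij})$ with smallest eigenvalue $\theta$, a set $\Ed$ of pairs $i<j$, and functions $\psi_{ij}:\R\to[0,\infty)$.
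Put
\[
H(\Omega)=\frac12\tr(S\Omega)+\sum_{(i,j)\in\Ed}\psi_{ij}(\omega_{ij}).
\]
The target density of $Z$ is proportional to $\exp[-H(ZZ^\top)]$, and $\pi$ denotes the corresponding law of $\Omega$.
When $k\geq p$, the Wishart Jacobian \cite{muirhead1982} shows that $\pi$ has density
\begin{equation}\label{eq:pi}
\pi(\Omega)\propto\det(\Omega)^{a}e^{-H(\Omega)},\qquad a=\frac{k-p-1}{2},
\end{equation}
on the positive definite cone.

\subsection{Gibbs sampler}

Suppose that, for $\sigma$-finite measures $m_{ij}$ on $(0,\infty)\times\R$,
\[
e^{-\psi_{ij}(u)}=\int e^{-\xi(u-b)^2/2}\,m_{ij}(\df\xi,\df b).
\]
Let $g(\cdot\mid\Omega)$ be the law of $w=(\xi_{ij},b_{ij})_{(i,j)\in\Ed}$ under which the pairs are independent, with laws proportional to $e^{-\xi(\omega_{ij}-b)^2/2}m_{ij}(\df\xi,\df b)$.
Extend $\xi$ and $b$ symmetrically, with the value zero on the diagonal and on pairs outside $\Ed$.
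Given $w$, the density of $Z$ is proportional to $e^{-H_w(Z)}$, where
\[
H_w(Z)=\frac12\tr(SZZ^\top)+\frac12\sum_{i<j}\xi_{ij}(z_i^\top z_j-b_{ij})^2 .
\]
This function is quadratic in each row, which leads to Algorithm~\ref{alg}.

\bigskip
\begin{algorithm}[H]
\caption{One iteration of the Gibbs sampler}\label{alg}
\KwInput{The current factor $Z$}
Draw $w$ from $g(\cdot\mid ZZ^\top)$\;
\For{$i=1,\dots,p$}{
Set $Q_i=s_{ii}I_k+\sum_{j\neq i}\xi_{ij}z_jz_j^\top$\;
Replace $z_i$ by a draw from $\mathrm{N}\big(Q_i^{-1}\sum_{j\neq i}(\xi_{ij}b_{ij}-s_{ij})z_j,\;Q_i^{-1}\big)$\;
}
\end{algorithm}
\bigskip

Two factors in $\R^{p\times k}$ of the same $\Omega$ differ by an orthogonal transformation of $\R^k$, and the algorithm commutes with such transformations.
The successive Gram matrices therefore form a Markov chain with invariant law $\pi$.
We denote its kernel by $P$.
The adjoint kernel $P^*$ is obtained by visiting the rows in reverse order.

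\subsection{Special cases}\label{ssec:special}

{\it Graphical lasso:}
Take $S=X^\top X+\lambda I$, let $\Ed$ contain all pairs, and let $\psi_{ij}(u)=\lambda|u|$.
With
\[
k=n+p+1,\qquad n\geq1,
\]
the densities \eqref{eq:glasso} and \eqref{eq:pi} agree.
Here $b_{ij}=0$, and $\xi_{ij}$ has the $\mathrm{InvGaussian}(\lambda/|\omega_{ij}|,\lambda^2)$ density
\begin{equation}\label{eq:ig}
\xi\mapsto\frac{\lambda}{\sqrt{2\pi}}\,\xi^{-3/2}\exp\Big(\lambda|\omega_{ij}|-\frac{\omega_{ij}^2\xi}{2}-\frac{\lambda^2}{2\xi}\Big).
\end{equation}
When $z_i$ is redrawn, the law of the $i$th column of $\Omega$ depends on the other rows only through their Gram matrix $\Omega_{-i}$.
It is thus the conditional law of that column given $\Omega_{-i}$ and $w$, which is the law Wang samples.
For instance, the squared distance from $z_i$ to the span of the other rows has the law of $\chi^2_{n+2}/s_{ii}$, and this is his gamma variable.
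Hence $P$ is exactly the kernel of the sampler in \cite{wang2012}, and $Z$ is only a device for the analysis.

{\it Gaussian matrix factorization:}
Let $p=p_1+p_2$, and let $\Ed\subset\{1,\dots,p_1\}\times\{p_1+1,\dots,p\}$ index the observed entries of a $p_1\times p_2$ matrix.
The $z_i$ have independent $\mathrm{N}(0,\theta^{-1}I_k)$ priors, and $y_{ij}\sim\mathrm{N}(z_i^\top z_j,\sigma_{ij}^2)$ independently.
Then $S=\theta I$ and $\psi_{ij}(u)=(u-y_{ij})^2/(2\sigma_{ij}^2)$, while $\xi_{ij}=\sigma_{ij}^{-2}$ and $b_{ij}=y_{ij}$ are deterministic.
Algorithm~\ref{alg} is the sampler of \cite{salakhutdinov2008} with fixed hyperparameters.
We write $\sigma=\min\sigma_{ij}$, and $Y$ for the data matrix with its missing entries set to zero.

{\it Logistic matrix factorization:}
Keep the same prior, let $\Ed$ be arbitrary, and let $y_{ij}\in\{0,1\}$ have log-odds $z_i^\top z_j$.
This includes binary matrix completion and inner-product models for networks.
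Now $\psi_{ij}(u)=\log(1+e^u)-y_{ij}u$.
Under the augmentation of \cite{polson2013}, $\xi_{ij}$ has the P\'olya-Gamma law $\mathrm{PG}(1,\omega_{ij})$, and $b_{ij}=(y_{ij}-1/2)/\xi_{ij}$.

\section{Convergence Bounds}\label{sec:bounds}

\subsection{Preliminaries}

Let $\rho$ be the operator norm of $P$ on the mean-zero functions in $L^2(\pi)$.
Each iteration multiplies the $\chi^2$ divergence from $\pi$ by at most $\rho^2$.
For a positive semi-definite starting point $\Omega_0$, the mixing time is
\[
t(\Omega_0,\epsilon)=\min\{t:\ \|P^t(\Omega_0,\cdot)-\pi\|_{\TV}\leq\epsilon\}.
\]
The letters $c$ and $C$ denote positive universal constants that may change from line to line.

\subsection{Generic convergence bound}

We use two conditions.

\begin{itemize}
\item[(A1)] There is $\Lambda>0$ such that the following hold for all $\eta\in(0,1]$, all $\Omega=ZZ^\top$, and $w\sim g(\cdot\mid\Omega)$.
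\begin{enumerate}
\item[(i)] If $\tilde\Omega\succeq0$ and $\Lambda\|\Omega-\tilde\Omega\|_F^2\leq\eta^4$, then $\|g(\cdot\mid\Omega)-g(\cdot\mid\tilde\Omega)\|_{\TV}\leq\eta/8$.
\item[(ii)] For all $\alpha_1,\dots,\alpha_p\geq0$,
\[
\Pr\Big(\sum_{i<j}\xi_{ij}\alpha_j>\Lambda\eta^{-2}\sum_j\alpha_j\Big)\leq\eta/8.
\]
\item[(iii)] $\E H_w(Z)\leq H(\Omega)+pk$.
\end{enumerate}
\item[(A2)] Each $\psi_{ij}$ is convex, and $k\geq p+2$.
\end{itemize}

Part (i) of (A1) is a close coupling condition on the latent variables, as in \cite{cui2025}.
Parts (ii) and (iii) allow the coupling to be continued through the sweep.
Condition (A2) makes $\pi$ log-concave, although the law of $Z$ need not be.

\begin{theorem}\label{thm:main}
Assume (A1) and (A2).
Let $M\geq pk+\inf_{\Omega\succeq0}H(\Omega)$, and set
\[
\tau=\frac{M}{k-p}\Big(\frac{p\|S\|}{\theta}+\frac{\Lambda M}{\theta^2}\Big).
\]
Then $1-\rho\geq c/\tau$.
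Moreover, for every $\Omega_0\succeq0$ and $\epsilon\in(0,1/2)$,
\begin{equation}\label{eq:mix}
t(\Omega_0,\epsilon)\leq C\Big[(\tau+pk)\log\frac{M\tau}{\epsilon}+\Big(1+\frac{\tau}{M}\Big)H(\Omega_0)\Big].
\end{equation}
In particular, the chain converges geometrically from every starting point.
\end{theorem}

\subsection{Bounds for the graphical lasso and matrix factorization}

\begin{corollary}\label{cor}
In each of the following settings, $1-\rho\geq c/\tau$ and
\[
t(\Omega_0,\epsilon)\leq C(\tau+M)\log(M\tau/\epsilon).
\]
\begin{enumerate}
\item The graphical lasso, started at $\Omega_0=\mathrm{diag}(n/s_{11},\dots,n/s_{pp})$.
Here $M=p(n+p+1)$ and, with $\kappa=\|S\|/\theta$,
\[
\tau\leq C\Big(1+\frac pn\Big)\Big[p^2\kappa+p^5(n+p)\frac{\lambda^2}{\theta^2}\Big].
\]
\item Gaussian matrix factorization with $k\geq p+2$, started at the factor obtained by stacking $UD^{1/2}$ and $VD^{1/2}$ and padding with zeros, where $Y=UDV^\top$ is a singular value decomposition.
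Here $M=pk+\theta\|Y\|_*$ and
\[
\tau=\frac{pM}{k-p}\Big(1+\frac{M}{\theta^2\sigma^2}\Big).
\]
\item Logistic matrix factorization with $k\geq p+2$, started at $\Omega_0=0$.
Here $M=2pk$ and
\[
\tau\leq\frac{Cp^2k}{k-p}\Big(1+\frac{pk}{\theta^2}\Big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For the graphical lasso, $H(0)=0$ and $H(\Omega_0)=np/2$.
In the Gaussian model, $H(\Omega_0)=\theta\|Y\|_*$.
In the logistic model, $H(0)=|\Ed|\log2\leq pk$.
So each $M$ is admissible and $H(\Omega_0)\leq M$.
Apply Theorem~\ref{thm:main} with the values of $\Lambda$ from Lemma~\ref{lem:conditions} below.
\end{proof}

For the graphical lasso we always have $\theta\geq\lambda$, which gives the bound in the abstract, including when $p>n$.
If $n\geq p$, the eigenvalues of $X^\top X$ are of order $n$, and $\lambda=O(\sqrt n)$, then $1-\rho$ is bounded below by a multiple of $p^{-5}$ that does not depend on $n$.

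The requirement on $k$ cannot be relaxed by a constant factor.
The next result is proved in Appendix~\ref{app:proofs}.

\begin{proposition}\label{pro:slow}
For each $\gamma\in(0,1)$ there is $c_\gamma>0$ with the following property.
For all large $p$ and all $1\leq k\leq(1-\gamma)p$, there is a Gaussian matrix factorization model with $\theta=1$, $|y_{ij}|\leq p$, $\sigma_{ij}\in[1/p,1]$ and $H(0)=p^2/2$, such that
\[
1-\rho\leq e^{-c_\gamma p},\qquad t(0,1/4)\geq e^{c_\gamma p}.
\]
\end{proposition}

\subsection{Conditions (A1) and (A2) in special cases}

The functions $\psi_{ij}$ are convex in all three models, and $k\geq p+2$ holds automatically for the graphical lasso.
It remains to check (A1).

\begin{lemma}\label{lem:conditions}
Condition (A1) holds with $\Lambda=2^{14}\lambda^2p^3$ for the graphical lasso, with $\Lambda=p/\sigma^2$ for the Gaussian model, and with $\Lambda=2p$ for the logistic model.
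\end{lemma}

\begin{proof}
Consider the graphical lasso.
By \cite[Lemma A.3]{cui2025}, two products of $q$ laws of the form \eqref{eq:ig}, with parameter vectors $u,\tilde u\in\R^q$, are within total variation distance $\sqrt{2\lambda}\,q^{1/4}|u-\tilde u|^{1/2}$.
Under the hypothesis of (i), this is at most $\sqrt{2\lambda p}\,\Lambda^{-1/4}\eta\leq\eta/8$.
From \eqref{eq:ig}, for $s\geq0$,
\[
\E e^{-s\xi_{ij}}=\exp\Big(\lambda|\omega_{ij}|-\lambda\sqrt{\omega_{ij}^2+2s}\Big)\geq e^{-\lambda\sqrt{2s}}.
\]
Thus $\Xi=\sum_{i<j}\xi_{ij}\alpha_j$ satisfies, for $x>0$,
\[
(1-e^{-1})\Pr(\Xi>x)\leq1-\E e^{-\Xi/x}\leq\lambda\sqrt{2/x}\sum_{i<j}\sqrt{\alpha_j}\leq\lambda\Big(\frac{2p^3\sum_j\alpha_j}{x}\Big)^{1/2}.
\]
This gives (ii).
Part (iii) follows from $\E(\xi_{ij}\omega_{ij}^2)=\lambda|\omega_{ij}|$.

In the Gaussian model, $w$ is deterministic and $H_w(Z)=H(\Omega)$, so all three parts are immediate.

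Consider the logistic model.
Two products of $\mathrm{PG}(1,\cdot)$ laws with parameter vectors $u,\tilde u$ are within total variation distance $|u-\tilde u|/4$; see \cite{lee2024}.
Since $\Lambda\geq4$, this gives (i).
For $\xi\sim\mathrm{PG}(1,u)$ and $\beta=|u|/2$, one has \cite{polson2013}
\[
\E\xi=\frac{\tanh\beta}{4\beta}\leq\frac14,\qquad\E e^{-s\xi}=\frac{\cosh\beta}{\cosh\sqrt{\beta^2+s/2}}.
\]
The first formula and Markov's inequality give (ii).
Integrating the second over $s>0$ gives
\[
\E\xi^{-1}=\int_\beta^\infty\frac{4x\cosh\beta}{\cosh x}\,\df x\leq4(\beta+1)(1+e^{-2\beta})\leq2|u|+8.
\]
With $b=(y_{ij}-1/2)/\xi$, it follows that
\[
\E[\xi(u-b)^2]\leq|u|-(2y_{ij}-1)u+2\leq2\psi_{ij}(u)+2.
\]
As $|\Ed|\leq pk$, we obtain (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Close coupling, isoperimetry, and conductance}

Assume (A1) and (A2) throughout this section.
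Then $a\geq\max\{1/2,(k-p)/4\}$.
The Bures--Wasserstein distance is
\[
\dist(\Omega,\tilde\Omega)=\min\{\|Z-\tilde Z\|_F:\ ZZ^\top=\Omega,\ \tilde Z\tilde Z^\top=\tilde\Omega\}.
\]
The minimum has the same value for every common number of columns that is at least $p$, namely $(\tr\Omega+\tr\tilde\Omega-2\|\Omega^{1/2}\tilde\Omega^{1/2}\|_*)^{1/2}$; see \cite{bhatia2019}.
For $B_1,B_2\succeq0$ and nonnegative scalars, the factors $[\sqrt{x_1}B_1^{1/2},\sqrt{x_2}B_2^{1/2}]$ therefore show that
\begin{equation}\label{eq:bures}
\dist\Big(\sum_{l=1}^2x_lB_l,\ \sum_{l=1}^2\tilde x_lB_l\Big)^2\leq\sum_{l=1}^2\big(\sqrt{x_l}-\sqrt{\tilde x_l}\big)^2\tr B_l.
\end{equation}
For $h\geq0$, define
\[
\delta(h)=\Big[128\Big(p\|S\|+\frac{\Lambda(h+pk)}{\theta}\Big)\Big]^{-1/2}.
\]
The next two lemmas are proved in Sections~\ref{ssec:close} and~\ref{ssec:iso}.

\begin{lemma}[Close coupling]\label{lem:close}
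Let $\Omega,\tilde\Omega\succeq0$ and $\eta\in(0,1]$.
If $H(\Omega)\leq h$ and $\dist(\Omega,\tilde\Omega)\leq\eta^3\delta(h)$, then
\[
\|P(\Omega,\cdot)-P(\tilde\Omega,\cdot)\|_{\TV}\leq3\eta/4.
\]
\end{lemma}

\begin{lemma}[Isoperimetric inequality]\label{lem:iso}
Let $\mathsf C$ be a nonempty bounded open convex set of positive definite matrices.
Let $\mu=\pi(\cdot\mid\mathsf C)$ and $R=\int\tr\Omega\,\df\mu$.
For a Borel set $A\subset\mathsf C$ and $\delta>0$, let $A^\delta=\{\Omega\in\mathsf C:\dist(\Omega,A)<\delta\}$.
If $0<\mu(A)\leq2/3$, then
\[
\mu(A^\delta\setminus A)\geq c\,\mu(A)\min\Big\{1,\ \delta\sqrt{\frac aR\log\frac1{\mu(A)}}\Big\}.
\]
\end{lemma}

We also use the following bounds from Lemma~\ref{lem:shrink} in Appendix~\ref{app:technical}:
\begin{equation}\label{eq:tails}
\pi(H\geq h)\leq e^{M-h/2},\qquad\int\tr\Omega\,\df\pi\leq\frac{4M}{\theta}.
\end{equation}

Since $P$ need not be reversible, we work with the reversible and positive semi-definite kernel $K=PP^*$, as in \cite{fill1991}.
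Let $\mathcal Q(A)=\int_AK(\Omega,A^c)\,\pi(\df\Omega)$.
The coupling radius $\delta(h)$ shrinks in the tails of $\pi$.
The logarithm in Lemma~\ref{lem:iso} makes up for this, so the next bound holds for arbitrarily small sets.

\begin{lemma}\label{lem:conductance}
If $0<\pi(A)\leq1/2$ and $s=\log[1/\pi(A)]$, then
\[
\Big(\frac{\mathcal Q(A)}{\pi(A)}\Big)^2\geq c\min\Big\{1,\frac M\tau,\frac s\tau\Big\}.
\]
\end{lemma}

\begin{proof}
Write $m=\pi(A)$.
Let
\[
A_1=\{\Omega\in A:K(\Omega,A^c)<1/8\},\qquad A_2=\{\Omega\notin A:K(\Omega,A)<1/8\},
\]
and let $A_3$ be the complement of $A_1\cup A_2$.
By reversibility, $\mathcal Q(A)\geq\pi(A_3)/16$.
If $\pi(A_1)<3m/4$, then $\pi(A_3)\geq m/4$ and we are done.
Assume the contrary.

Set $h=2(M+s+\log4)$ and $\mathsf C=\{\Omega\succ0:H(\Omega)<h\}$.
This set is bounded, open and convex, and $\pi(\mathsf C)\geq1-m/4\geq7/8$ by \eqref{eq:tails}.
In the notation of Lemma~\ref{lem:iso}, we have $R\leq5M/\theta$, and $B=A_1\cap\mathsf C$ satisfies $m/2\leq\mu(B)\leq8m/7$.
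In particular, $\mu(B)<2/3$ and $\log[1/\mu(B)]\geq s/2$.

Applying $P^*$ does not increase total variation distance, so Lemma~\ref{lem:close} also holds for $K$.
With $\eta=1$, it shows that $B^{\delta(h)}$ does not meet $A_2$.
Thus $B^{\delta(h)}\setminus B\subset A_3$, and Lemma~\ref{lem:iso} gives
\[
\pi(A_3)\geq c\,m\min\{1,\ \delta(h)\sqrt{as/R}\}.
\]
Finally, $h+pk\leq C(M+s)$, so
\[
\frac{\delta(h)^2as}{R}\geq\frac{c\,s}{\tau(1+s/M)}\geq\frac{c\min\{s,M\}}{2\tau}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal D(f)=\langle f,(I-K)f\rangle_\pi$.
We use two forms of Cheeger's inequality \cite{lawler1988}.
Suppose that $\mathcal Q(A)\geq\varphi\,\pi(A)$ whenever $\pi(A)\leq m$.
Then $\mathcal D(f)\geq\frac12\varphi^2\pi(f^2)$ for every $f\geq0$ with $\pi(f>0)\leq m$.
If $m=1/2$, then the spectral gap of $K$ is at least $\varphi^2/2$.
That gap equals $1-\rho^2$, and $\tau\geq1$, so Lemma~\ref{lem:conductance} yields $1-\rho\geq c/\tau$.

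Next, consider an initial law $\nu$ with $\df\nu/\df\pi\leq W$.
We follow the spectral profile argument of \cite{goel2006}.
Let $f_t=\df(\nu P^t)/\df\pi$ and $v_t=\mathrm{Var}_\pi f_t$.
Then $f_{t+1}=P^*f_t$, so $v_t-v_{t+1}=\mathcal D(f_t)$.
If $v_t\geq8$, the function $f=(f_t-v_t/4)_+$ satisfies
\[
\pi(f>0)\leq4/v_t,\qquad\pi(f^2)\geq v_t/2,\qquad\mathcal D(f)\leq\mathcal D(f_t).
\]
Lemma~\ref{lem:conductance} then gives
\[
\log v_{t+1}\leq\log v_t-c\min\Big\{1,\frac M\tau,\frac{\log v_t}{\tau}\Big\}.
\]
Since $v_0\leq W$, it takes at most $1+C(1+\tau/M)\log W$ iterations to reach $\log v_t\leq\min\{M,\tau\}$.
At most $C\tau\log M$ further iterations give $v_t\leq8$, and from then on we use the bound on $\rho$.
Hence $\|\nu P^t-\pi\|_{\TV}\leq\epsilon/4$ once
\begin{equation}\label{eq:warm}
t\geq C[(1+\tau/M)\log W+\tau\log(M/\epsilon)].
\end{equation}

Now fix $\Omega_0\succeq0$, and let $h=H(\Omega_0)$.
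The set $B=\{\Omega\succ0:\tr\Omega\leq8M/\theta\}$ has $\pi(B)\geq1/2$ by \eqref{eq:tails}.
Define
\[
u=\frac{\theta\epsilon^6\delta(h)^2}{8(h+M)}\in(0,1),\qquad B_0=(1-u)\Omega_0+uB,\qquad\nu=\pi(\cdot\mid B_0).
\]
By \eqref{eq:bures} and $\tr\Omega_0\leq2h/\theta$, the squared distance from $\Omega_0$ to any point of $B_0$ is at most $u(2h+8M)/\theta\leq\epsilon^6\delta(h)^2$.
Lemma~\ref{lem:close} with $\eta=\epsilon$ therefore gives
\[
\|P^t(\Omega_0,\cdot)-\nu P^t\|_{\TV}\leq3\epsilon/4,\qquad t\geq1.
\]
By Lemma~\ref{lem:shrink}, we may take $W=1/\pi(B_0)\leq2e^hu^{-pk/2}$.
Since $1/u\leq C(1+h/M)^2k\tau\epsilon^{-6}$ and $pk\leq M$, we have
\[
\log W\leq2h+Cpk\log(M\tau/\epsilon).
\]
Substituting this into \eqref{eq:warm}, and using $pk\leq M$ again, proves \eqref{eq:mix}.
\end{proof}

\subsection{Close coupling}\label{ssec:close}

Let $P_w(Z,\cdot)$ be the law of the factor after one sweep from $Z$, with $w$ held fixed.

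\begin{lemma}\label{lem:sweep}
Let $Z,\tilde Z\in\R^{p\times k}$ and $d_j=\tilde z_j-z_j$.
Then
\[
\KL\big(P_w(Z,\cdot)\,\|\,P_w(\tilde Z,\cdot)\big)\leq\frac32\Big[p\|S\|\sum_j|d_j|^2+\frac{2H_w(Z)+pk}{\theta}\sum_{i<j}\xi_{ij}|d_j|^2\Big].
\]
\end{lemma}

\begin{proof}
Let $z_1',\dots,z_p'$ be the rows drawn in the sweep from $Z$, and let $Z^{(i)}$ be the state after $i$ updates.
By the chain rule, the divergence equals $\sum_i\E\,\KL(q_i\|\tilde q_i)$.
Here $q_i$ and $\tilde q_i$ are the Gaussian conditional laws of row $i$ given $(z'_{<i},z_{>i})$ and $(z'_{<i},\tilde z_{>i})$, respectively.
If $\tilde Q_i$ is the precision matrix of $\tilde q_i$, the Gaussian logarithmic Sobolev inequality gives
\[
\KL(q_i\|\tilde q_i)\leq\frac12\int\Big|\tilde Q_i^{-1/2}\nabla\log\frac{q_i}{\tilde q_i}\Big|^2\,\df q_i.
\]
With $r_j=x^\top z_j-b_{ij}$, the gradient at $x$ is
\[
\sum_{j>i}s_{ij}d_j+\sum_{j>i}\xi_{ij}r_jd_j+\sum_{j>i}\xi_{ij}(x^\top d_j)\tilde z_j.
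\]
We have $\tilde Q_i\succeq s_{ii}I\succeq\theta I$ and $\tilde Q_i\succeq\sum_{j>i}\xi_{ij}\tilde z_j\tilde z_j^\top$.
Also, $\sum_js_{ij}^2=(S^2)_{ii}\leq\|S\|s_{ii}$.
After multiplication by $\tilde Q_i^{-1/2}$, the squared norms of the three sums are therefore at most
\[
\|S\|\sum_j|d_j|^2,\qquad\frac1\theta\Big(\sum_{j>i}\xi_{ij}r_j^2\Big)\sum_{j>i}\xi_{ij}|d_j|^2,\qquad|x|^2\sum_{j>i}\xi_{ij}|d_j|^2.
\]
At $x=z_i'$, we have $\theta|x|^2+\sum_{j>i}\xi_{ij}r_j^2\leq2H_w(Z^{(i)})$.
The mean of $H_w$ after a row update is its minimum over that row plus $k/2$, so $\E H_w(Z^{(i)})\leq H_w(Z)+pk/2$.
Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:close}]
Write $\delta=\delta(h)$, and choose factors $Z,\tilde Z\in\R^{p\times k}$ with $\|Z-\tilde Z\|_F\leq\eta^3\delta$.
We have $\|Z\|_F^2\leq2h/\theta$ and $\delta^{-2}\geq128(\theta+\Lambda/\theta)\geq256\sqrt\Lambda$.
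Hence
\[
\|\Omega-\tilde\Omega\|_F\leq\eta^3(2\|Z\|_F\,\delta+\delta^2)\leq\eta^3\Lambda^{-1/2}.
\]
By (A1)(i), the two latent laws are within total variation distance $\eta/8$.

Let $w\sim g(\cdot\mid\Omega)$.
By (A1)(ii), (A1)(iii) and Markov's inequality, with probability at least $1-\eta/4$,
\[
\sum_{i<j}\xi_{ij}|d_j|^2\leq\Lambda\eta^4\delta^2\qquad\text{and}\qquad H_w(Z)\leq8(h+pk)/\eta.
\]
On this event, the divergence in Lemma~\ref{lem:sweep} is at most $\frac32\cdot\frac{17}{128}\eta^3\leq\eta^3/5$.
Pinsker's inequality then gives $\|P_w(Z,\cdot)-P_w(\tilde Z,\cdot)\|_{\TV}\leq3\eta/8$.
The laws of the two output factors are thus within $\eta/8+\eta/4+3\eta/8=3\eta/4$, and the same holds for their Gram matrices.
\end{proof}

\subsection{Isoperimetric inequality}\label{ssec:iso}

We use the Euclidean case of Klartag's needle decomposition.

\begin{lemma}[{\cite[Theorem 1.2]{klartag2017}}]\label{lem:needle}
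Let $\mu_0$ be a finite measure with density $e^{-V}$ on a bounded open convex subset of $\R^N$, where $N\geq2$ and $V$ is smooth and convex.
Let $f$ be integrable with $\int f\,\df\mu_0=0$.
Then $\mu_0$ is a mixture of measures $\mu_J$, almost all of which satisfy $\int f\,\df\mu_J=0$ and are either point masses or have a log-concave density on a line segment.
\end{lemma}

The main step is the following description of a single needle.

\begin{lemma}\label{lem:line}
Let $\nu$ be a probability measure on a line segment of positive definite matrices, whose density is $\det(\Omega)^a$ times a log-concave function, with $a\geq1/2$.
If $\int\tr\Omega\,\df\nu\leq R$, then $\nu$ is the image of $\mathrm N(0,1)$ under a map that is $C\sqrt{R/a}$-Lipschitz with respect to $\dist$.
\end{lemma}

\begin{proof}
Parameterize the line affinely as $\Omega(u)$, and let $(u_-,u_+)$ be the maximal interval on which $\Omega(u)\succ0$.
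The cone contains no line, so we may assume that $u_-$ is finite.
If $u_+$ is finite, then $\Omega(u)$ is a convex combination of $\Omega(u_-)$ and $\Omega(u_+)$.
Otherwise, $\Omega(u)=\Omega(u_-)+(u-u_-)B$ with $B\succeq0$.
In both cases,
\[
\Omega(u)=x_1(u)B_1+x_2(u)B_2,
\]
where $B_l\succeq0$ has trace one and $x_l$ is a nonnegative affine function on $(u_-,u_+)$.
Each $x_l$ is either constant or vanishes at a finite endpoint.
Since $x_1+x_2=\tr\Omega$, each has mean at most $R$ under $\nu$.

By simultaneous diagonalization, $\det\Omega(u)$ is a product of affine functions that are positive on $(u_-,u_+)$.
At each finite endpoint, one of these functions vanishes.
Consequently, if $x_l$ is not constant, its density under $\nu$ is $x^a$ times a log-concave function.

Let $T$ be the increasing map that transports $\mathrm N(0,1)$ to the law of $u$.
Then $x_l\circ T$ is monotone.
By Lemma~\ref{lem:scalar} and the symmetry of the normal law, $\sqrt{x_l\circ T}$ is $C\sqrt{R/a}$-Lipschitz.
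Inequality \eqref{eq:bures} now shows that $\Omega\circ T$ is the required map.
\end{proof}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\mathcal I=\phi\circ\Phi^{-1}$.
This function is concave and symmetric about $1/2$.
It satisfies the standard bounds
\begin{equation}\label{eq:profile}
\mathcal I(m)\leq m\sqrt{2\log(1/m)}\quad(0<m<1),\qquad\mathcal I(m)\geq c\,m\sqrt{\log(1/m)}\quad(0<m\leq2/3).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:iso}]
First suppose that $H$ is smooth, and write $m=\mu(A)$.
Apply Lemma~\ref{lem:needle} to the measure $e^{-H}\,\df\Omega$ on $\mathsf C$ and the function $f=\det(\Omega)^a(\mathbf 1_A-m)$.
Since $f$ never vanishes, point masses do not occur.
Multiplying by $\det(\Omega)^a$ and normalizing expresses $\mu$ as a mixture of probability measures $\nu_J$.
Each is of the type in Lemma~\ref{lem:line} and satisfies $\nu_J(A)=m$.

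By Markov's inequality, the needles with $\int\tr\Omega\,\df\nu_J\leq2R$ have total weight at least $1/2$.
For these needles, Lemma~\ref{lem:line} and the Gaussian isoperimetric inequality give $\nu_J(A^\delta)\geq\Phi(\Phi^{-1}(m)+x)$, where $x=c\,\delta\sqrt{a/R}$.
Thus
\begin{equation}\label{eq:gauss}
\mu(A^\delta\setminus A)\geq\tfrac12\big[\Phi(\Phi^{-1}(m)+x)-m\big].
\end{equation}

Every convex function on $\R$ is a uniform limit of smooth convex functions: interpolate linearly on a fine, locally finite grid and round the corners.
Approximating each $\psi_{ij}$ in this way, with $\mathsf C$ fixed, extends \eqref{eq:gauss} to every $H$ satisfying (A2).

Finally, let $x'=\min\{x,1/\sqrt{\log(1/m)}\}$.
For $m\leq2/3$ we have $x'<2$ and $\Phi^{-1}(m)<1/2$.
So $\phi\geq c\,\mathcal I(m)$ on $[\Phi^{-1}(m),\Phi^{-1}(m)+x']$.
The right side of \eqref{eq:gauss} is then at least $c\,x'\mathcal I(m)$, and \eqref{eq:profile} finishes the proof.
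\end{proof}

\appendix

\section{Technical Lemmas}\label{app:technical}

The first lemma controls both the tails of $\pi$ and the mass of small sets.

\begin{lemma}\label{lem:shrink}
Assume (A2), and let $M$ be as in Theorem~\ref{thm:main}.
Then \eqref{eq:tails} holds.
Moreover, for $\Omega_0\succeq0$, $u\in(0,1)$ and any Borel set $B$ of positive definite matrices,
\[
\pi\big((1-u)\Omega_0+uB\big)\geq u^{pk/2}e^{-H(\Omega_0)}\pi(B).
\]
\end{lemma}

\begin{proof}
The map $\Omega\mapsto(1-u)\Omega_0+u\Omega$ has Jacobian $u^{p(p+1)/2}$, and it multiplies the determinant by at least $u^p$.
Since $p(p+1)/2+pa=pk/2$ and $H$ is convex,
\[
\int_{(1-u)\Omega_0+uB}\det(\Omega)^ae^{-H(\Omega)}\,\df\Omega\geq u^{pk/2}e^{-(1-u)H(\Omega_0)}\int_B\det(\Omega)^ae^{-uH(\Omega)}\,\df\Omega.
\]
The second claim follows because $H\geq0$.
Now take $u=1/2$, let $B$ be the whole cone, and minimize over $\Omega_0$.
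This gives $\pi(e^{H/2})\leq2^{pk/2}e^{\inf H/2}\leq e^M$.
The bounds \eqref{eq:tails} follow from Markov's inequality, Jensen's inequality, and $\tr\Omega\leq2H(\Omega)/\theta$.
\end{proof}

The second lemma is the scalar case of Lemma~\ref{lem:line}.

\begin{lemma}\label{lem:scalar}
Let $a\geq1/2$, and let $f$ be a probability density on $(0,\infty)$ with mean at most $R$, such that $x^{-a}f(x)$ is log-concave.
Let $T$ be the increasing map that transports $\mathrm N(0,1)$ to $f$.
Then $\sqrt T$ is $C\sqrt{R/a}$-Lipschitz.
\end{lemma}

\begin{proof}
Let $F$ be the distribution function of $f$.
Where $T$ takes the value $x$, the derivative of $\sqrt T$ is $\mathcal I(F(x))/(2\sqrt x f(x))$.
It therefore suffices to show that
\begin{equation}\label{eq:scalar}
xf(x)^2\geq\frac{c\,a}{R}\,\mathcal I(F(x))^2\qquad\text{whenever }0<F(x)<1.
\end{equation}
Take $f$ upper semicontinuous, and let $x_0>0$ be a mode.
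As $f$ is nondecreasing on $(0,x_0)$, its mean is at least $x_0/2$, so $x_0\leq2R$.
The function $U=-\log f$ satisfies $U''\geq a/x^2$ on the interior of the support, in the sense of distributions.
By log-concavity, $f/(1-F)$ is nondecreasing and $f/F$ is nonincreasing there.

Suppose that $x\geq2x_0$, and let $r=f(x)/(1-F(x))$.
The right derivative of $U$ at $x$ is at least $a(1/x_0-1/x)\geq a/(2x_0)$, so $r\geq a/(2x_0)$.
Monotonicity of $f/(1-F)$ gives $xr\geq-\log(1-F(x))$.
Multiplying these two bounds and using \eqref{eq:profile} yields \eqref{eq:scalar}.

Suppose that $x\leq x_0/2$, and let $r=f(x)/F(x)$.
The left derivative of $U$ at $x$ is at most $-a/(2x)$, so $r\geq a/(2x)\geq1/(4R)$.
Since $F(2R)\geq1/2$, monotonicity of $f/F$ gives $-\log F(x)\leq\log2+2Rr\leq5Rr$.
Thus $xr^2\geq-a\log F(x)/(10R)$, and \eqref{eq:scalar} follows again.

Suppose finally that $x_0/2<x<2x_0$, and let $L=4x_0$.
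On $(0,L]$ we have $U''\geq a/L^2$.
The Gaussian isoperimetric inequality for strongly log-concave laws \cite{bakry1996}, applied to $f$ conditioned on this interval, gives
\[
\frac{f(x)}{F(L)}\geq\frac{\sqrt a}{L}\,\mathcal I\Big(\frac{F(x)}{F(L)}\Big).
\]
The bound on $r$ in the first case implies $1-F(L)\leq e^{-a}(1-F(2x_0))$.
With $\beta=1-e^{-1/2}$, it follows that $F(L)\geq\beta$ and $F(L)-F(x)\geq\beta(1-F(x))$.
By concavity and symmetry of $\mathcal I$, we get $f(x)\geq\beta^2\sqrt a\,\mathcal I(F(x))/L$.
Since $x/L^2\geq1/(64R)$, this proves \eqref{eq:scalar}.
\end{proof}

\section{Technical Proofs}\label{app:proofs}

\subsection{Proof of Proposition \ref{pro:slow}}

Take $p_1=p-1$, $p_2=1$ and $\sigma=1/p$, and let all entries be observed.
Set $y_{1p}=p$ and $\sigma_{1p}=1$.
For $2\leq i\leq p-1$, set $y_{ip}=0$ and $\sigma_{ip}=\sigma$.
Then $H(0)=p^2/2$.
Write $z=z_p$, and define
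\[
L=1600/\gamma^2,\qquad A=\{|z|^2\leq L\sigma^2\}=\{\omega_{pp}\leq L\sigma^2\}.
\]
We show that $\pi(A)\leq1/2$ and that the chain rarely leaves $A$.
Throughout, $p$ is large in terms of $\gamma$.

With $r=|z|^2$, the marginal posterior density of $z$ is proportional to
\[
e^{-r/2}(r+1)^{-1/2}(r+\sigma^2)^{-(p-2)/2}\exp\Big[-\frac{p^2}{2(r+1)}\Big].
\]
On $A$ we have $r\leq1/4$, so this is at most $p^pe^{-2p^2/5}$.
On the shell $1\leq r\leq4$, which has larger volume, it is at least $e^{-2}5^{-p/2}e^{-p^2/4}$.
Hence $\pi(A)\leq1/2$.

Now start an iteration from any state in $A$, and let $B=(I_k+zz^\top/\sigma^2)^{1/2}$.
The new rows $z_2',\dots,z_{p-1}'$ form the matrix $GB^{-1}$, where $G$ is a $(p-2)\times k$ standard Gaussian matrix.
The smallest singular value of $G$ exceeds $\sqrt{p-2}-\sqrt k-x$ with probability at least $1-e^{-x^2/2}$; see \cite[Theorem II.13]{davidson2001}.
The row $z_1'$ is Gaussian, with mean of norm at most $p|z|\leq\sqrt L$ and covariance at most $I_k$.
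So, outside an event of probability $e^{-c_\gamma p}$,
\[
G^\top G\succeq(\gamma^2p/25)I_k,\qquad|z_1'|\leq3\sqrt p.
\]
Assume these bounds.
The last row is drawn from $\mathrm N(pQ_p^{-1}z_1',Q_p^{-1})$, where
\[
Q_p^{-1}\preceq\sigma^2B(G^\top G)^{-1}B\preceq\frac{25\sigma^2}{\gamma^2p}B^2.
\]
Its mean has norm at most $75(1+L)\gamma^{-2}\sigma^2\sqrt p\leq\sigma$.

For its centered part, let $\zeta\sim\mathrm N(0,I_k)$.
Then $|B\zeta|^2\leq|\zeta|^2+L\zeta_1^2$, where $\zeta_1$ is the coordinate along a unit vector parallel to $z$.
Outside an event of probability $e^{-c_\gamma p}$, we have $|\zeta|^2\leq4p$ and $\zeta_1^2\leq\gamma^2p/400$, and so
\[
\frac{25\sigma^2}{\gamma^2p}|B\zeta|^2\leq\frac{L\sigma^2}{8}.
\]
By Anderson's inequality, decreasing the covariance of a centered Gaussian law does not decrease the probability of a centered ball.
Since $\sigma+\sigma\sqrt{L/8}\leq\sigma\sqrt L$, we conclude, after decreasing $c_\gamma$, that
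\[
P(\Omega,A^c)\leq e^{-c_\gamma p}\qquad\text{for all }\Omega\in A.
\]

Testing $P$ on $\mathbf 1_A-\pi(A)$ gives $1-\rho\leq2e^{-c_\gamma p}$.
Since $0\in A$, we also have $\|P^t(0,\cdot)-\pi\|_{\TV}\geq1/2-te^{-c_\gamma p}$.
Decreasing $c_\gamma$ once more proves the proposition.
\qed

\end{document}
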